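\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Hall viscosity of a vortex lattice in a slowly rotating bosonic superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the zero-temperature Hall viscosity of a two-dimensional vortex lattice in a Galilean-invariant bosonic superfluid, in the regime where the vortices are far apart compared with their cores. Contrary to an earlier expectation, it does not vanish. A vortex couples to the spin connection with a strength set by the number of particles that it expels. The Hall viscosity equals one half of the density of expelled particles plus two universal terms. The first comes from the flow between the vortices and is obtained in closed form. The second comes from the zero-point motion of the Tkachenko modes and is a Brillouin-zone integral without parameters. The result does not require weak interactions. It fixes the coefficient of a Berry term that was missing from the effective theory of the lattice, and the corresponding correction to the Hall conductivity.
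\end{abstract}

\maketitle

\section{Introduction}

A rotating superfluid fills with quantized vortices, which order into a triangular lattice. Such lattices have been imaged in helium \cite{Yarmchuk} and in atomic condensates \cite{Abo}. Tkachenko established their stability and found their shear oscillations \cite{Tk1,Tk2}, and compressibility makes the dispersion of these oscillations quadratic at the longest wavelengths \cite{Sonin,Baym}. Effective field theories of this state were constructed by Watanabe and Murayama \cite{WM} and, in a dual form coupled to geometry, by Moroz, Hoyos, Benzoni and Son \cite{MHBS}. Later work clarified the symmetries and interactions of the Tkachenko mode \cite{Du,Glod}.

Since rotation breaks parity and time reversal, the lattice may have a Hall viscosity $\eta_H$ \cite{ASZ,Read,RR}. Nonzero values are known for vortex fluids \cite{WA} and for condensates in a single Landau orbital \cite{Musser}. For the lattice, the Lagrangian of Ref.~\cite{MHBS} gives zero. Its authors argued that vortices do not couple to the spin connection, and expected $\eta_H=0$ to hold in general, while noting that their theory was incomplete at next-to-leading order. An extension to the lowest Landau level also gave zero \cite{MS}. Both papers left open the phonon Hall viscosity \cite{BCQ}.

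In this work we determine $\eta_H$ for slow rotation, the regime studied by Tkachenko. Let $m$ be the boson mass, $\Omega>0$ the angular frequency and $n_v=m\Omega/\pi$ the vortex density, with $\hbar=1$. Let $n_0(\mu)$ be the density of the superfluid at rest, $\chi=dn_0/d\mu=n_0/mc^2$ its compressibility, and $\bar n$ the mean density of the lattice state at the same chemical potential $\mu$. We find
\beq\label{main}
\eta_H=\frac{n_0-\bar n}{2}-\Big(\frac94L_{-3}(2)-1\Big)\frac{\chi\Omega}{4}-\frac{\kappa}{2}\,n_v ,
\eeq
where $L_{-3}(2)=1-2^{-2}+4^{-2}-5^{-2}+\dots=0.7813$ and $\kappa$ is the pure number defined in Eq.~\eqref{kappa}. The first term behaves as $\frac14\chi\Omega\ln(mc^2/\Omega)$, so $\eta_H$ is strictly positive at sufficiently slow rotation.

Equation \eqref{main} is the leading term of an expansion in $\varepsilon=\Omega/mc^2$ at fixed interaction strength $m/\chi$. It is derived within effective field theory: the terms that we keep are evaluated exactly, and power counting shows that the others are smaller by a factor $\varepsilon$, up to logarithms. We assume short-range isotropic interactions and an ordinary vortex core, in the sense of Sec.~\ref{spin}. Fast rotation and edges are not considered.

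\section{Shear deformations and the effective theory}\label{eft}

\subsection{Geometry}

With the centrifugal force compensated, rotation acts as a magnetic field $B=2m\Omega$. We place the system on a torus containing many unit cells and choose coordinates $(x,y)$ in which the vortices sit at integer points. The vector potential is $A=-2\pi y\,dx$ and the metric is
\beq
ds^2=|dz|^2,\qquad z=\frac{x+\tau y}{\sqrt{n_v\tau_2}},\qquad \tau=\tau_1+i\tau_2 .
\eeq
Changing $\tau$ shears the system at fixed area. The triangular lattice has $\tau=e^{i\pi/3}$, where sixfold symmetry leaves a single Hall viscosity coefficient.

This coefficient is a Berry curvature \cite{ASZ,RR}. If $\mathcal A$ is the connection $i\langle\Psi|d\Psi\rangle$ per unit cell, then
\beq\label{def}
d\mathcal A=-\frac{\eta_H}{n_v}\,\Sigma,\qquad \Sigma=\frac{d\tau_1\wedge d\tau_2}{\tau_2^2}.
\eeq
Near a given shape we may use Cartesian coordinates with $g_{ij}=\delta_{ij}+h_{ij}$ and $h=h_1\sigma_3+h_2\sigma_1$, so that $\Sigma=dh_1\wedge dh_2$. Equation \eqref{def} then corresponds to the effective Lagrangian density and stress
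\beq\label{stress}
\mathcal L=-\frac{\eta_H}{2}(h_1\dot h_2-h_2\dot h_1),\qquad
T^{ij}=-\frac{\eta_H}{2}\big(\epsilon^{ik}\dot h_{kj}+\epsilon^{jk}\dot h_{ki}\big).
\eeq

For a real function $F(\tau)$ we write $d^cF=\mathrm{Im}(\partial_\tau F\,d\tau)$. It obeys
\beq\label{dc}
dd^cF=\tfrac12(\Delta F)\,\Sigma,\qquad dF\wedge d^cF=\tfrac12|\nabla F|^2\,\Sigma,
\eeq
where $\Delta=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$ and $\nabla$ refer to the hyperbolic metric. The spin connection of the frame defined by $z$ is
\beq
\varpi\equiv\omega_t\,dt=-\frac{d\tau_1}{2\tau_2}=d^c\ln\tau_2,\qquad d\varpi=-\tfrac12\Sigma .
\eeq
At fixed $(x,y)$ one has $dz=i\varpi z+i\bar z\,d\tau/2\tau_2$. The polar angle $\vartheta=\arg z$ therefore changes by $\varpi$ when averaged around a circle.

\subsection{Superfluid between the vortices}

There are three frequency scales: $mc^2$ for the cores, $c\sqrt{n_v}$ for phonons on the scale of the lattice spacing, and $\Omega$ for the motion of the vortices. Each is smaller than the previous one by $\sqrt\varepsilon$, and we eliminate the corresponding degrees of freedom in this order.

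Outside the cores the Lagrangian density is the pressure of the fluid at rest \cite{GWW,SW},
\beq
\mathcal L=P\Big(\mu-\dot\phi-\frac{w^2}{2m}\Big),\qquad w_i=\partial_i\phi-A_i,\qquad w^2=g^{ij}w_iw_j .
\eeq
The Berry connection is the part of the Lagrangian linear in time derivatives, evaluated on the static solution. Expanding in $w^2$, this part is
\beq\label{L1}
L_1=-n_0\int d^2x\,\dot\phi+\frac{\chi}{2m}\int' d^2x\,w^2\dot\phi .
\eeq
The prime excludes a disc of radius $\rho$ around each vortex, with $1/mc\ll\rho\ll n_v^{-1/2}$. The first term is integrable at the vortices and is kept everywhere. Whatever else happens inside the discs is assigned to the cores.

The second term of Eq.~\eqref{L1} is of order $\chi/m$ per vortex, which is the order that we need. At the same order, parity, time reversal and isotropy of the underlying fluid also allow $\nabla^2\dot\phi$ and $\dot g^{ij}\nabla_iw_j$ with constant coefficients. Both are total derivatives, and their fluxes through the small circles vanish on angular averaging.\footnote{A Wen--Zee term $\omega\wedge dA$ is not independent. Since $dA$ is the vorticity of $\phi$ minus $dw$, it equals the term $s_0$ of Sec.~\ref{spin} up to $w\wedge d\omega$, which vanishes for a homogeneous metric.} Every further pair of gradients or factors of $w$ costs $(mcr)^{-2}$ at distance $r$ from a vortex. Such terms renormalize the core and otherwise are of relative order $\varepsilon$.

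Phonon loops renormalize $P$ and the core parameters, for which we use the exact values. Their nonlocal part can contribute to the Berry curvature only at odd orders in the flow. The linear order averages to zero over a cell, and the cubic order is $O(\varepsilon^{3/2})$ per vortex.

\section{Spin of a vortex}\label{spin}

We describe each core by a worldline Lagrangian, as in Ref.~\cite{HNP}. Near a vortex the phase is $\phi=\vartheta+\phi_v+O(z)$. The constant $\phi_v$ depends on the frame from which $\vartheta$ is measured. The frame-independent quantity is the angular average of $\dot\phi$, which is $\dot\phi_v+\omega_t$. The same locking of phase and frame occurs in the bulk of a chiral superfluid \cite{HMS}.

For an isotropic core without low-lying internal states, the most general Lagrangian at lowest order in derivatives is therefore
\beq\label{core}
\begin{split}
L_c&=-\mathcal E_c(\mu-\dot\phi_v-\omega_t)+s_0\,\omega_t\\
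&=-\mathcal E_c(\mu)+N_c\,(\dot\phi_v+\omega_t)+s_0\,\omega_t+\dots
\end{split}
\eeq
Here $\mathcal E_c$ is the excess grand potential of the disc, and $N_c=d\mathcal E_c/d\mu$ is the number of particles missing from it. The coefficient $s_0$ must be constant, so that a rotation of the frame changes $L_c$ by a total derivative. Couplings to the velocity gradient produced by the other vortices are suppressed by $\varepsilon$.

The density deficit far from an isolated vortex is $\chi/2mr^2$, so
\beq\label{Nc}
N_c=\frac{\pi\chi}{m}\ln\frac{\rho}{\xi}.
\eeq
This equation defines the core size $\xi\sim1/mc$. The logarithm is the one familiar from the vortex mass \cite{Duan}.

It remains to fix $s_0$. Consider one vortex in an axially symmetric container, with angular momentum $L_z$ and particle number $N$. The flow $\phi=\vartheta$ carries one unit of angular momentum per particle. By Eq.~\eqref{core}, the core carries charge $-N_c$ and angular momentum $-N_c-s_0$. Finally, the displacement $u^i$ of the vortex has the Magnus Lagrangian $-\pi n_0\epsilon_{ij}u^i\dot u^j$ \cite{HW}. Its angular momentum $-\pi n_0u^2$ takes the values $-\frac12,-\frac32,\dots$, and the first of these belongs to the centered vortex. Hence
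\beq
L_z-N=-s_0-\tfrac12 .
\eeq
The left-hand side is a conserved integer. It vanishes for a condensate $\propto e^{i\vartheta}$ and for its Bogoliubov vacuum, and so along any branch of states connected to these. We call such a core ordinary, and for it
\beq\label{s0}
s_0=-\tfrac12 .
\eeq
A core with $L_z-N=j$ would add $-jn_v/2$ to Eq.~\eqref{main}.

A centered ordinary vortex thus couples to the spin connection with coefficient $N_c$. Each expelled particle takes one unit of angular momentum with it.\footnote{This is distinct from the spin built from kelvon amplitudes in Ref.~\cite{Simula}.}

We can now see why Ref.~\cite{MHBS} reached a different conclusion. It relied on the Berry phase of an antipodal vortex--antivortex pair on a sphere of radius $R$ \cite{AAG}. For loops of solid angle $\sigma$, each defect contributes $N\sigma/2$, with no term independent of $N$. This is the statement $L_z=N$ used above. However, if each defect expels $\Delta N$ particles, then $N=4\pi R^2n_0-2\Delta N$ and
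\beq
\tfrac12N\sigma=2\pi n_0\,R^2\sigma-\Delta N\,\sigma .
\eeq
The first term is the Magnus phase, and the second is a coupling to curvature. On a sphere the second term can be absorbed into the definition of the density. Under a shear the vortex sweeps no area, and the two are distinguished.

\section{Berry phase of the frozen lattice}\label{frozen}

We first hold the vortices at the lattice points, which are equilibrium positions for every $\tau$ by inversion symmetry. To leading order the flow is incompressible, and
\beq\label{sol}
\phi=\arg\Theta,\qquad \Theta=e^{i\pi\tau y^2}\,\frac{\theta_1(x+\tau y|\tau)}{\eta_D(\tau)},\qquad G=\ln|\Theta|^2 .
\eeq
Here $\theta_1$ is the odd Jacobi function and $\eta_D$ is the Dedekind function. The periodicity conditions of $\Theta$ are those required by $A$ and do not depend on $\tau$. The function $G$ is the periodic Green function with zero mean,
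\beq\label{fourier}
G=-\frac1\pi\sum_{(j,l)\ne(0,0)}\frac{\tau_2}{|j+l\tau|^2}\,e^{2\pi i(lx-jy)} .
\eeq
Differentiating Eq.~\eqref{sol} gives $w=\mathrm{Im}(\partial_zG\,dz)$. This flow has zero mean and zero divergence, and $w^2=|\partial_zG|^2$.

Two modular-invariant functions appear below:
\beq
W=\ln\big(\tau_2|\eta_D|^4\big),\qquad
E=\int dx\,dy\,G^2=\frac1{\pi^2}\sum_{(j,l)\neq(0,0)}\frac{\tau_2^2}{|j+l\tau|^4}.
\eeq
They satisfy $\Delta W=-1$ and $\Delta E=2E$. From $\theta_1'(0)=2\pi\eta_D^3$ we obtain, near a vortex,
\beq\label{near}
G=\ln\big(4\pi^2n_v|z|^2\big)+W+O(n_v|z|^2),\qquad \phi_v=\arg\eta_D^2 .
\eeq

At fixed $(x,y)$ the function $\Theta$ is holomorphic in $\tau$. Under a change of shape, therefore,
\beq
d\phi=d^cG,\qquad d\phi_v+\varpi=d^cW .
\eeq
The first term of Eq.~\eqref{L1} vanishes because $G$ has zero mean. Compressibility corrects $\phi$ at order $\varepsilon$, but in this term the correction is a total time derivative, which we remove by a choice of the overall phase. With this choice it also makes no difference whether $\mu$ or $N$ is held fixed. There is thus no Hall viscosity of order $n_0$, in agreement with Ref.~\cite{MHBS}.

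We set $s_0$ aside until the next section. The remaining terms of Eqs.~\eqref{L1} and \eqref{core} give, per cell,
\beq\label{Afr}
\mathcal A_{\rm fr}=N_c\,d^cW+\frac{\chi}{2m}\int'd^2z\,|\partial_zG|^2\,d^cG,
\eeq
where $d^2z$ is the area element. In Appendix~\ref{appa} we show that, with $G_\rho=\ln(4\pi^2n_v\rho^2)+W$ and up to terms that vanish as $n_v\rho^2\to0$,
\begin{align}
\int'd^2z\,|\partial_zG|^2&=-\pi G_\rho,\label{I1}\\
\int'd^2z\,|\partial_zG|^2\,d^cG&=-\pi G_\rho\,d^cW+\pi\,d^c\big(\tfrac32E+W\big).\label{I2}
\end{align}
The first integral gives the total number of particles expelled per vortex,
\beq\label{DN}
\Delta N\equiv\frac{n_0-\bar n}{n_v}=N_c-\frac{\pi\chi}{2m}G_\rho=\frac{\pi\chi}{2m}(\Lambda-W),\qquad
\Lambda=\ln\frac1{4\pi^2n_v\xi^2}.
\eeq
The second gives the connection for a lattice of any shape,
\beq\label{conn}
\mathcal A_{\rm fr}=\Delta N\,d^cW+\frac{\pi\chi}{2m}\,d^c\big(\tfrac32E+W\big).
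\eeq
The arbitrary radius $\rho$ has cancelled. Appendix~\ref{appb} checks Eq.~\eqref{conn} by an independent calculation for elongated cells.

We take the exterior derivative using Eq.~\eqref{dc}, remembering that $\Delta N$ depends on $W$. With $\pi n_v/m=\Omega$, Eq.~\eqref{def} yields
\beq\label{etafr}
\eta_H^{\rm fr}=\frac{n_0-\bar n}{2}+\frac{\chi\Omega}{4}\big(1-3E+|\nabla W|^2\big).
\eeq
For the triangular lattice $\nabla W=0$ by symmetry, and the standard lattice sums are
\beq
E_\triangle=\tfrac34L_{-3}(2)=0.5860,\qquad 4\pi^2e^{W_\triangle}=\frac{3\,\Gamma(1/3)^6}{8\pi^2}=14.04 .
\eeq
Equation \eqref{etafr} then becomes the first two terms of Eq.~\eqref{main}.

\section{Zero-point motion of the vortices}\label{zp}

Quantum fluctuations of the vortex positions contribute a Berry curvature of order one per vortex. This is the same order in $\varepsilon$ as Eq.~\eqref{etafr}.

For displaced vortices, the phase is a sum of translates of the function \eqref{sol} for the whole torus. Each has a $\tau$ derivative with zero mean, so the first term of Eq.~\eqref{L1} produces only the Magnus term, which does not contain the metric. The Lagrangian is
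\beq
L=-\pi n_0\sum_a\epsilon_{ij}u_a^i\dot u_a^j-H,\qquad
H=\frac{2\pi^2n_0}{m\,\mathrm{Area}}\sum_{\mathbf q\ne0}\frac{\big|\sum_ae^{-i\mathbf q\cdot(\mathbf R_a+\mathbf u_a)}\big|^2}{g^{ij}q_iq_j}.
\eeq
To second order in the displacements,
\beq\label{M}
\begin{split}
H&=2\pi n_0\Omega\sum_{\mathbf k}M_{ij}(\mathbf k)\,u^i_{-\mathbf k}u^j_{\mathbf k},\\
M_{ij}&=\sum_{\mathbf K}\frac{(k+K)_i(k+K)_j}{|\mathbf k+\mathbf K|_g^2}-\sum_{\mathbf K\ne0}\frac{K_iK_j}{|\mathbf K|_g^2},
\end{split}
\eeq
where $\mathbf K$ runs over the reciprocal lattice. The sums are defined with a Gaussian cutoff that is removed at the end. The cutoff only smears the logarithmic interaction at short distances, so its dependence on the metric drops out in this limit. Since $M$ is real and even in $\mathbf k$, the sine and cosine modes decouple, giving one oscillator per wave vector.

Consider one such oscillator, and write its potential as a multiple of $|u^1+\tau'u^2|^2$. The momentum conjugate to $u^2$ is $-2\pi n_0u^1$, so the ground state is $\exp[i\pi n_0\tau'(u^2)^2]$. Its Berry connection is $-d\tau_1'/4\tau_2'$, as for a guiding center in a Landau level \cite{ASZ,Haldane}. The curvature is therefore $-\frac14J\Sigma$, where $J(\mathbf k)$ is the Jacobian of the map $\tau\mapsto\tau'$ with respect to hyperbolic area. For a vortex pinned isotropically, $\tau'=\tau$ and this cancels the term $s_0\varpi$, as the matching \eqref{s0} requires. In the lattice the cancellation fails.

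To compute $J$, let $\varphi$ be the polar angle of a wave vector and define
\beq
[F]=\sum_{\mathbf K}F(\varphi_{\mathbf k+\mathbf K})-\sum_{\mathbf K\ne0}F(\varphi_{\mathbf K}),\qquad
\beta=[e^{2i\varphi}],\qquad \gamma=[e^{4i\varphi}].
\eeq
Poisson summation gives $[1]=1$ and, for the triangular lattice,
\beq\label{bg}
\beta=-\frac1{\pi n_v}\sum_{\mathbf R\ne0}\frac{e^{2i\varphi_{\mathbf R}}}{R^2}\cos\mathbf k\cdot\mathbf R,\qquad
\gamma=\frac2{\pi n_v}\sum_{\mathbf R\ne0}\frac{e^{4i\varphi_{\mathbf R}}}{R^2}\cos\mathbf k\cdot\mathbf R .
\eeq
Write $2M=m_0+m_1\sigma_3+m_2\sigma_1$. At $h=0$,
\beq
\mathbf m=\big([1],\,[\cos2\varphi],\,[\sin2\varphi]\big),
\eeq
and the frequency is $\omega_{\mathbf k}=\Omega\sqrt{1-|\beta|^2}$. This is Tkachenko's spectrum. His stability result \cite{Tk2} states that $|\beta|<1$ for $\mathbf k\ne0$ in the Brillouin zone.

A shear multiplies each term of Eq.~\eqref{M} by $1+h_1\cos2\varphi+h_2\sin2\varphi$. The vectors $\mathbf m$, $\partial\mathbf m/\partial h_1$ and $\partial\mathbf m/\partial h_2$ are thus the rows of
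\beq
\mathsf T=\begin{pmatrix}
1&\beta_1&\beta_2\\
\beta_1&(1+\gamma_1)/2&\gamma_2/2\\
\beta_2&\gamma_2/2&(1-\gamma_1)/2
\end{pmatrix},
\eeq
where $\beta=\beta_1+i\beta_2$ and $\gamma=\gamma_1+i\gamma_2$. The point $\tau'$ is the projection of $\mathbf m$ onto the hyperboloid $m_0^2-m_1^2-m_2^2=1$, so $J=\det\mathsf T/(1-|\beta|^2)^{3/2}$. Evaluating the determinant,
\beq\label{J}
J=\frac14\left[\sqrt{1-|\beta|^2}-\frac{|\gamma-\beta^2|^2}{(1-|\beta|^2)^{3/2}}\right].
\eeq
At small $k$ one has $\beta=e^{2i\varphi_{\mathbf k}}+O(k^2)$, $\gamma=e^{4i\varphi_{\mathbf k}}+O(k^2)$ and $1-|\beta|^2\simeq k^2/4\pi n_v$. Hence $J=O(k)$, and $J$ is bounded on the zone.

The oscillators contribute $n_v\langle J\rangle/4$ to $\eta_H$, where brackets denote the zone average. The term $s_0$ contributes $-n_v/4$. Their sum is the last term of Eq.~\eqref{main}, with
\beq\label{kappa}
\kappa=\tfrac12\big(1-\langle J\rangle\big).
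\eeq

This constant is positive. Parseval's identity applied to Eq.~\eqref{bg} gives $\langle|\beta|^2\rangle=E_\triangle$ and $\langle|\gamma|^2\rangle=4E_\triangle$. Since $|\beta|\le1$, the triangle inequality gives
\beq
\langle|\gamma-\beta^2|^2\rangle^{1/2}\ge2\sqrt{E_\triangle}-\sqrt{E_\triangle}.
\eeq
Concavity of the square root then yields $4\langle J\rangle\le\sqrt{1-E_\triangle}-E_\triangle$, that is, $\kappa>0.49$. The quadrature in Appendix~\ref{appc} indicates $\kappa\approx1.2$.

Two approximations were made in this section. First, we neglected anharmonic terms and the dependence of $\mathcal A_{\rm fr}$ on the displacements. Both give corrections of relative order $n_v/n_0\sim\varepsilon$.

Second, phonons are not fast for $k\lesssim\Omega/c$, where the Tkachenko dispersion becomes quadratic. These wave vectors fill a fraction $O(\varepsilon)$ of the zone. There a shear changes the quadratic Hamiltonian of the long-wavelength theory \cite{MHBS} by a bounded relative amount. The matrix element that creates two quanta is then $O(\sqrt{\omega_1\omega_2})$, and the curvature per mode, of order $\omega_1\omega_2/(\omega_1+\omega_2)^2$, is bounded. This region therefore contributes $O(\varepsilon)$ per vortex.

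Finally, the zero-point energy $\frac12\langle\omega_{\mathbf k}\rangle$ does not depend on $\mu$, so it does not change Eq.~\eqref{DN}. This completes the derivation of Eq.~\eqref{main}.

\section{Hall viscosity and the coarse-grained theory}

Inserting Eq.~\eqref{DN} into Eq.~\eqref{main} gives
\beq\label{explicit}
\eta_H=\frac{\chi\Omega}{4}\ln\frac{0.0334}{n_v\xi^2}-\frac\kappa2\,n_v .
\eeq
The interactions enter only through the equilibrium quantities $\chi$ and $\xi$.

For a weakly interacting gas both are known. Gross--Pitaevskii theory gives $\chi=n_0/\mu$ and $\mathcal E_c=(\pi n_0/m)\ln(1.464\,\rho\sqrt{2m\mu})$ \cite{PS}. Differentiating with respect to $\mu$ and comparing with Eq.~\eqref{Nc}, we find $\xi^{-1}=1.464\sqrt{2e\,m\mu}$. To leading order in the coupling $m/\chi$, the term $\kappa$ drops out and
\beq\label{GP}
\eta_H=\frac{n_0\Omega}{4\mu}\,\ln\frac{1.22\,\mu}{\Omega}.
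\eeq

The frequency dependence follows from second-order perturbation theory in $h$. An excited state of energy $\mathcal E$ contributes to the odd response its share of the Berry curvature multiplied by $\mathcal E^2/(\mathcal E^2-\omega^2)$. For $\omega\ll c\sqrt{n_v}$ this factor matters only for pairs of Tkachenko quanta, so
\beq
\eta_H(\omega)=\eta_H^{\rm fr}-\frac{n_v}4+\frac{n_v}{4}\left\langle\frac{4\omega_{\mathbf k}^2\,J(\mathbf k)}{4\omega_{\mathbf k}^2-(\omega+i0)^2}\right\rangle .
\eeq
The limit $\omega\to0$ reproduces Eq.~\eqref{main}, although the lattice is gapless.

We next identify the missing term in the theory of Ref.~\cite{MHBS}. That theory uses comoving coordinates $X^a$ and the scalars $U^{ab}=g^{ij}\partial_iX^a\partial_jX^b$. Let $D_t$ be the time derivative along the motion of the lattice, so that $D_tX^a=0$. The term
\beq\label{LB}
\mathcal L_B=-\frac{\eta_H}{4}\,\epsilon_{ab}\,\delta_{cd}\,U^{ac}D_tU^{bd}
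\eeq
is invariant under time-dependent diffeomorphisms, internal shifts and rotations, and $PT$. It reduces to Eq.~\eqref{stress} for a homogeneous shear. In the power counting of Ref.~\cite{MHBS} it is of next-to-leading order, like the electric term retained there. It contains no explicit spin connection, because the lattice supplies its own frame.

With $X^a=x^a-u^a$, the quadratic part of Eq.~\eqref{LB} is
\beq
\mathcal L_B=-\eta_H\,\epsilon^{ij}\,\mathsf u_{ik}\dot{\mathsf u}_{jk},\qquad
\mathsf u_{ij}=\tfrac12\big(h_{ij}+\partial_iu_j+\partial_ju_i\big).
\eeq
At $h=0$ this is a phonon Hall viscosity term \cite{BCQ}. A single coefficient thus governs the odd response to a homogeneous shear of the metric and to one of the lattice.

Galilean invariance relates the viscosity to the $k^2$ term of the conductivity \cite{HS,BGR}. The odd stress exerts a force density $\eta_H\epsilon_{ij}\nabla^2v_j$. To order $k^2$, this replaces $B$ by $B-\eta_Hk^2/\bar n$ in the uniform Hall conductivity $\bar nB/(B^2-m^2\omega^2)$. The result of Ref.~\cite{MHBS} therefore acquires the term
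\beq
\delta\sigma_H(\omega,k)=\frac{\omega^2+4\Omega^2}{m^2(\omega^2-4\Omega^2)^2}\,\eta_H(\omega)\,k^2 .
\eeq
This is small compared with the $k^2$ term produced by the bulk compressibility. The effect is more visible in the shear stress itself. With the shear modulus $n_0\Omega/4$, Eq.~\eqref{GP} gives a ratio $(\omega/\mu)\ln(1.22\,\mu/\Omega)$ of odd to elastic stress.

\section{Discussion and outlook}

A slowly rotating vortex lattice has a Hall viscosity, and its leading part can be read off from the drop in density caused by the rotation. This part is half the spin density of the vortices, as in the relation of Read \cite{Read,RR}, although the spin is not quantized. The other two terms of Eq.~\eqref{main} are the corrections to that relation which arise because a lattice lacks continuous rotation symmetry. Both are negative.

The calculation has definite limits. It is an asymptotic expansion with errors estimated by power counting, and we have not established mathematical bounds on the remainder for the many-body problem. We have no closed form for $\kappa$. We have also not determined the next-to-leading terms that vanish for homogeneous shears, such as a coupling of the density to the vorticity of the lattice.

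Equation \eqref{GP} could be tested with stationary Gross--Pitaevskii solutions on a single unit cell at three nearby values of $\tau$, whose overlaps give the Berry curvature. It would also be interesting to extend the analysis to paired fermions, where states bound to the core may change $s_0$ and introduce a lower frequency scale.

\appendix

\section{Integrals over the unit cell}\label{appa}

Here we derive Eqs.~\eqref{I1} and \eqref{I2}. Integrals of this type are known as modular graph functions \cite{DGGV}, but only elementary manipulations are needed. We set $n_v=1$ and define
\beq
f=\partial G,\qquad D=4\pi i\tau_2\,\partial_\tau,
\eeq
where $\partial=\partial_z$ and $\partial_\tau$ acts at fixed $(x,y)$. Away from the vortex $\bar\partial f=-\pi$. Near it, $f=1/z+O(|z|)$ and, by Eq.~\eqref{near},
\beq
DG=DW-2\pi\bar z/z+O(|z|^2).
\eeq
For a periodic function $V$, Stokes' theorem reads
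\beq
\int'\bar\partial V=-\pi\langle zV\rangle_\rho,\qquad \int'\partial V=-\pi\langle\bar zV\rangle_\rho,
\eeq
where $\langle\cdot\rangle_\rho$ is the average over the circle $|z|=\rho$. Below we drop terms of order $\rho^2\ln\rho$.

Since $\bar f=\bar\partial G$ and $\int G=0$,
\beq
\int'|f|^2=\int'\bar\partial(Gf)+\pi\int G=-\pi G_\rho,
\eeq
which is Eq.~\eqref{I1}.

For the second integral we use the heat equation $\theta_1''=4\pi i\,\partial_\tau\theta_1$. With $\lambda=\theta_1'/\theta_1$, Eq.~\eqref{sol} gives
\beq
\begin{split}
&f=\sqrt{\tau_2}\,(\lambda+2\pi iy),\qquad \partial f=\tau_2\lambda'+\pi,\\
&DG=\tau_2\big[(\lambda+2\pi iy)^2+\lambda'\big]-D\ln\eta_D .
\end{split}
\eeq
Since $\frac12DW=\pi+D\ln\eta_D$, these combine into
\beq\label{heat}
DG=f^2+\partial f-\tfrac12DW .
\eeq

We need three consequences of Eq.~\eqref{heat}. First, applying $\bar\partial$ gives $\bar\partial DG=-2\pi f$ away from the vortex. Second, integrating it and using $\int DG=\int'\partial f=0$ gives $\int'f^2=\frac12DW$. Third, multiplying it by $G$ and integrating gives
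\beq
\int'Gf^2=\int G\,DG-\int'G\,\partial f=\tfrac12DE+\int'f^2=\tfrac12DE+\tfrac12DW .
\eeq
The boundary term in this integration by parts is proportional to $\langle\bar z/z\rangle_\rho=0$. Therefore
\beq
\begin{split}
\int'|f|^2DG&=\int'\bar\partial\big(Gf\,DG\big)+\pi\int G\,DG+2\pi\int'Gf^2\\
&=-\pi G_\rho\,DW+\tfrac32\pi\,DE+\pi\,DW .
\end{split}
\eeq
Multiplying by $d\tau/4\pi i\tau_2$ and taking the imaginary part gives Eq.~\eqref{I2}.

\section{A check for elongated cells}\label{appb}

For $\tau_2\gg1$, up to exponentially small terms,
\beq
W=\ln\tau_2-\frac{\pi\tau_2}3,\qquad E=\frac{\pi^2\tau_2^2}{45}+\frac{\zeta(3)}{\pi\tau_2}.
\eeq
With $\Lambda'=\Lambda-\ln\tau_2$, Eq.~\eqref{conn} predicts
\beq\label{pred}
\mathcal A_{\rm fr}=\frac{\chi}{2m}\left[\frac{\pi^3\tau_2}{45}+\frac{\pi^2\Lambda'}{6}-\frac{\pi(1+\Lambda')}{2\tau_2}+\frac{3\zeta(3)}{4\tau_2^2}\right]d\tau_1 .
\eeq

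In this limit the lattice consists of separate rows, and Eq.~\eqref{Afr} can be integrated directly. Since $\rho$ cancels, we may set $\rho=\xi$ and $N_c=0$ in the asymptotic formulas. For $|y|<\frac12$ define
\beq
t=2\pi\tau_2|y|,\qquad s=2\pi(x+\tau_1y),\qquad F=\frac2{e^{t-is}-1},
\eeq
and let $B_2(y)=y^2-y+\frac16$. For $n_v=1$,
\beq
|f|^2=\pi^2\tau_2\big|1-2|y|+F\big|^2,\qquad
\partial_{\tau_1}\phi=\pi B_2(|y|)-\pi|y|\,\mathrm{Re}\,F .
\eeq
With $S=1/(e^{2t}-1)$, the averages over $s$ of $|F|^2$, $(\mathrm{Re}\,F)^2$ and $|F|^2\,\mathrm{Re}\,F$ are $4S$, $2S$ and $8S^2$. The averaged integrand is thus
\beq
\pi^3\tau_2\Big[(1-2|y|)^2B_2(|y|)+\tfrac23S-8|y|S(1+S)+12y^2S\Big].
\eeq

The first and last terms integrate to the first and last terms of Eq.~\eqref{pred}. With a cutoff $t>t_0$, the middle terms give $-(\pi^2/3)\ln2t_0$ and $-(\pi/\tau_2)(1-\ln2t_0)$. It remains to convert this cutoff to the circle $s^2+t^2=r_0^2$, where $\ln r_0=-\Lambda'/2$.

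The two singularities have angular weights $1$ and $\sin^2\vartheta$. The averages of $\ln|\sin\vartheta|$ with these weights are $-\ln2$ and $\frac12-\ln2$. Hence $\ln2t_0$ is replaced by $\ln r_0$ in the first case and by $\ln r_0+\frac12$ in the second. This reproduces the middle terms of Eq.~\eqref{pred}, including the constant.

\section{Estimate of $\kappa$}\label{appc}

Parametrize the zone by $\mathbf k\cdot\mathbf R=2\pi(lx-jy)$ for $R\propto j+l\tau$, and let $\mathcal D=D/2\pi$. Comparison of Eqs.~\eqref{fourier} and \eqref{bg} shows that $\beta^*=\mathcal DG$ and $\gamma^*=-(\mathcal D+1)\mathcal DG$. The product formula for $\theta_1$ then gives, with $T=\sqrt3\,\pi$ and $0\le y<1$,
\beq
\beta^*=-TB_2(y)+2T\sum\frac{a\,p}{1-p},\qquad
\gamma^*=-2\beta^*+4T^2\sum\frac{a^2p}{(1-p)^2}.
\eeq
The sums run over $p=e^{2\pi i(a\tau+x)}$ with $a=y,y+1,\dots$, and over $p=e^{2\pi i(a\tau-x)}$ with $a=1-y,2-y,\dots$. Successive terms decrease by about $e^{-T}\approx0.004$, so the series can be summed by hand. On a grid of 108 points this gives the following values.

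\begin{center}
\begin{tabular}{c|cccccccc}
$(18x,18y)$&(0,0)&(3,0)&(6,0)&(9,0)&(3,3)&(6,3)&(6,6)&(1,1)\\
multiplicity&1&6&6&3&6&12&2&6\\
$4J$&$0$&$-8.5$&$-16.0$&$-19.3$&$-1.6$&$-1.9$&$1$&$-1.6$\\ \hline
$(18x,18y)$&(2,2)&(4,4)&(5,5)&(4,1)&(7,1)&(5,2)&(8,2)&(7,4)\\
multiplicity&6&6&6&12&12&12&6&6\\
$4J$&$-2.2$&$-0.5$&$0.5$&$-8.4$&$-13.5$&$-4.9$&$-6.5$&$0.0$
\end{tabular}
\end{center}

The full grid gives $\kappa\approx1.2$. The first seven entries form a subgrid of 36 points, which gives $1.3$. This estimate carries no error bound, and none of the other results depends on it.

\end{document}
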